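# Quasilinear waves on $\mathbb R^{1+3}\times\mathbb S^1$: a short proof by a radial change of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the global well-posedness and decay theorem of Huneau and Stingo. An explicit reparametrization of the rays through the origin absorbs the long-range interaction. In the new coordinates all vector-field energies stay bounded, including those of top order. The proof uses one energy multiplier and one bootstrap, and the sharp decay follows from Sobolev inequalities.

## 1. The theorem

Let $\hat X=(\tau,z)\in\mathbb R^{1+3}$, $y\in\mathbb S^1$ and $\hat\Box=-\partial_\tau^2+\Delta_z$. Hats mark these physical coordinates, and $\hat\partial$ denotes derivatives in $(\tau,z,y)$. We study

$$PW:=\hat\Box W+(1+u)\partial_y^2W=N,\qquad W=(u,v).\tag{1.1}$$

Each component of $N$ is a sum of terms $Q(w,w')$ with $w,w'\in\{u,v\}$ and $Q$ *admissible*. This means that $Q(f,f')$ is a linear combination of the null forms $Q_0,Q_{\mu\nu}$ of $\mathbb R^{1+3}$ and of the products $\hat\partial f\,\partial_yf'$ and $\partial_yf\,\hat\partial f'$. We write $\bar f$ for the mean of $f$ in $y$, and set $\tilde f=f-\bar f$ and $|f|_y=\|f\|_{L^2(\mathbb S^1)}$.

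**Theorem.** *For every $\alpha>0$ there is $\epsilon_0>0$ with the following property. Suppose that at $\tau=0$*

$$\|W\|_{L^2}+\sum_{k\le5}\|\langle z\rangle^k\nabla_{z,y}^k\hat\partial W\|_{L^2}+\|\langle z\rangle^{\alpha/2}\partial_\tau\bar u\|_{L^2}\le\epsilon\le\epsilon_0.\tag{1.2}$$

*Then (1.1) has a unique solution with $(W,\partial_\tau W)\in C([0,\infty);H^6\times H^5)$. It depends continuously on the data on bounded time intervals, and*

$$\begin{aligned}|\partial_{\tau,z}^k\bar W|&\lesssim\epsilon\langle\tau+|z|\rangle^{-1}\langle\tau-|z|\rangle^{-1/2},&&1\le k\le3,\\ |\partial_y^j\partial_{\tau,z}^k\tilde W|_y&\lesssim\epsilon\langle\tau+|z|\rangle^{-3/2},&&0\le j,k\le2.\end{aligned}\tag{1.3}$$

### Previous results

Huneau and Stingo [5, Theorems 1 and 2 of the arXiv version] state this result under the hypothesis

$$\sum_{k\le5}\|\langle z\rangle^{k+\alpha/2}\nabla^k_{z,y}(W,\partial_\tau W)\|_{H^1\times L^2}\le\epsilon .$$

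Their hypothesis implies (1.2) up to a constant, and (1.3) implies all their decay estimates. Their time variable is $\tau+2$. I know of no other proof for (1.1).

Huneau, Stingo and Wyatt [6] later proved the stability of the Kaluza–Klein spacetime. Hou, Tao and Yin [4] treated equations on the same product space under a partial null condition. Models with a single Klein–Gordon field were studied in [7, 12, 14].

### What is new

The proof in [5] couples an exterior bootstrap with weighted energies to an interior bootstrap. It needs three conformal energy inequalities, an ODE argument along rays, an $L^\infty$–$L^\infty$ estimate for the wave equation, and a hierarchy of growth rates. None of these is used here.

The reason is as follows. The $k$-th Fourier mode in $y$ has mass $|k|\sqrt{1+\bar u}$. Along a timelike ray it therefore has phase $|k|\int\sqrt{1+\bar u}\,ds$. Lorentz fields that hit this phase cause the energy growth in [5]. We take $\int\sqrt{1+\bar u}\,ds$ as the new radial variable. The long-range term then cancels (Lemma 1), leaving null terms and one integrable cubic term.

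The method also needs less decay. For small $\alpha$, the initial weighted and conformal energies in the arXiv version of [5] require stronger weights than the hypothesis printed there. Here the printed hypothesis suffices for every $\alpha>0$.

The phase correction is known from modified scattering [2, 7]. Adapting hyperboloids and boosts to the solution is an idea of Wang [14], of which our map is an explicit analogue. We also use Klainerman's hyperboloids and null forms [9, 10], a spacetime norm in the style of Alinhac [1], and a weighted estimate in the style of Klainerman and Sideris [11].

## 2. Notation and standard facts

The new coordinates will be $X=(t,x)$. Put

$$r=|x|,\qquad \rho=1+t+r,\qquad q=1+|t-r|,\qquad \Box=-\partial_t^2+\Delta_x,\qquad\Box_5=\Box+\partial_y^2 .$$

Greek indices and dot products refer to the Minkowski metric on $\mathbb R^{1+3}$. The symbol $\partial$ without an index includes $\partial_y$. Let $S=X^\mu\partial_\mu$ and $\Omega_{\mu\nu}=X_\mu\partial_\nu-X_\nu\partial_\mu$. We use two families of vector fields,

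$$Z\in\{\partial_\mu,\Omega_{\mu\nu},\partial_y\},\qquad \Gamma\in\{\partial_\mu,\Omega_{\mu\nu},S\}.$$

Inside a norm, $Z^{\le k}$ means that we sum over all products of at most $k$ fields. The fields $Z$ commute with $\Box_5$. Commutation with $Z$ preserves each of the spans of the $\partial$, the $Z$ and the $\Gamma$.

Define the good derivatives by

$$|Gf|=|\mathcal Tf|+\frac q\rho|\partial f|+|\partial_yf|,\qquad \mathcal T_i=\partial_i+\frac{x_i}r\partial_t .$$

We use the following elementary facts [3, 10]. Here $Q$ and $Q'$ are admissible forms in the coordinates $(X,y)$.

$$|Gf|\approx\rho^{-1}|\Gamma f|+|\partial_yf|\lesssim|\partial f|,\qquad |Sf|\lesssim|\Omega f|+q|\partial f|,\tag{2.1}$$

$$\begin{gathered}|Q(f,f')|\lesssim|Gf||\partial f'|+|\partial f||Gf'|,\\ ZQ(f,f')=Q(Zf,f')+Q(f,Zf')+Q'(f,f').\end{gathered}\tag{2.2}$$

We also use the standard local theory [3, Chapter 6], [8]. Equation (1.1) is locally well posed in $H^6\times H^5$, and smoothness persists. A solution continues as long as $|u|\le\frac12$ and $W$ is bounded in $C^2$. This also holds with a time function $\tau/\phi(z)$, where $\phi>0$ is smooth and constant outside a compact set, as long as its level sets are uniformly spacelike. The speed of propagation in $z$ is at most one. Hence solutions are unique over *past sets*, meaning subsets of $\{\tau\ge0\}$ that contain the backward light cone of each of their points.

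Until the last paragraph of the proof, the data are smooth and compactly supported. All constants are independent of the support.

## 3. The coordinates

Let $\mathcal U$ be the union of the relatively open past sets over which a smooth solution with $|u|<\frac12$ exists. It contains a slab $\{0\le\tau<\tau_0\}$ and a region $\{|z|>R+\tau\}$ where $W=0$. At points whose segment to the origin lies in $\mathcal U$, define

$$n=\sqrt{1+\bar u},\qquad K(\hat X)=\int_0^1n(\lambda\hat X)\,d\lambda,\qquad X=K\hat X .\tag{3.1}$$

Since $K+\hat SK=n$, this map is increasing on each ray and has Jacobian $K^3n>0$. It is therefore a diffeomorphism onto a relatively open star-shaped set $\mathcal V\subset\{t\ge0\}$. The set $\mathcal V$ contains a slab and all rays of sufficiently small slope $t/r$.

Write the inverse map as $\hat X=\Phi(X)=\Lambda X$, where $\Lambda=1/K$, and put $h=\log K$. From $\hat SX=n\hat X$ we get $\hat S=n\Lambda S$. Applying this to $\hat X=\Lambda X$ gives $(S+1)\Lambda=1/n$, that is,

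$$\Lambda(X)=\int_0^1n^{-1}(\lambda X)\,d\lambda .\tag{3.2}$$

Here and below, functions are regarded as functions of $(X,y)$ unless stated otherwise. The chain rule gives

$$\partial_\mu=\Lambda\hat\partial_\mu-(\partial_\mu h)\hat S,\qquad \hat\partial_\mu=n\big[(1-Sh)\partial_\mu+(\partial_\mu h)S\big].\tag{3.3}$$

Set

$$\Psi=(u,v,\bar u,\Lambda),\qquad\kappa=\Lambda^3\hat\Box K,\qquad c=\tfrac12\Omega_{\mu\nu}h\,\Omega^{\mu\nu}h=(X\cdot X)(\partial h\cdot\partial h)-(Sh)^2 .$$

A *coefficient* is a smooth function of $(\bar u,\Lambda,\Gamma\Psi)$ defined near $(0,1,0)$.

**Lemma 1.** *Where $(\bar u,\Lambda,\Gamma\Psi)$ is near $(0,1,0)$, we have*

$$\mathcal P:=\frac{P}{n^2(1+c)}=\Box_5+\mathcal R .$$

*Here $\mathcal Rf$ is a sum of $y$-independent coefficients times terms of the following types:*

$$Q(\Lambda,\Omega^{\le1}f),\qquad Q(\Lambda,\Lambda)\,\Gamma\Omega^{\le1}f,\qquad\kappa\,Sf,\qquad\tilde u\,\partial_y^2f,\tag{3.4}$$

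$$(\Omega\Lambda)(\Omega\Lambda)\,\partial_y^2f.\tag{3.5}$$

*Moreover, $\mathcal F:=\mathcal PW$ is a sum of coefficients times terms $Q(\Psi,\Psi)$, and $(S+3)\kappa$ is the mean in $y$ of such a sum.*

*Proof.* By (3.1) and (3.3),

$$\hat\Box X^\mu=2\hat\partial^\mu K+\hat X^\mu\hat\Box K=2nK\partial^\mu h+K^2\kappa X^\mu .$$

So the first-order part $(\hat\Box X^\mu)\partial_\mu f$ of $\hat\Box f$ has type (3.4). By (3.3), the second-order part of $n^{-2}\hat\Box f$ is

$$(1-Sh)^2\Box f+\big[2(1-Sh)\partial^\mu h+(\partial h\cdot\partial h)X^\mu\big]S\partial_\mu f .$$

Insert the identity

$$S\partial_\mu f=X_\mu\Box f-\partial^\nu\Omega_{\mu\nu}f-3\partial_\mu f .$$

The total coefficient of $\Box f$ is

$$(1-Sh)^2+2(1-Sh)Sh+(X\cdot X)(\partial h\cdot\partial h)=1+c.\tag{3.6}$$

The other terms have type (3.4), because antisymmetry gives

$$\partial^\mu h\,\partial^\nu\Omega_{\mu\nu}f=\tfrac12Q^{\mu\nu}(h,\Omega_{\mu\nu}f),\qquad X^\mu\partial^\nu\Omega_{\mu\nu}f=\tfrac12\Omega^{\mu\nu}\Omega_{\mu\nu}f .$$

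The coefficient of $\partial_y^2$ in $\mathcal P$ is

$$\frac{1+u}{n^2(1+c)}=1+\frac{n^{-2}\tilde u-c}{1+c}.$$

This proves the claim about $\mathcal R$. In particular, the term $\bar u\,\partial_y^2f$ has disappeared.

By (3.3), the physical spacetime gradient of $f$ is $n(1-Sh)$ times the new gradient of $f$, plus $nSf$ times that of $h$. By bilinearity, a physical admissible form in $u,v,\bar u$ is then a sum of coefficients times $Q(\Psi,\Psi)$. This proves the claim about $\mathcal F$.

Finally, $(\hat S+3)\hat\Box K=\hat\Box n$, so $(S+3)\kappa=\Lambda^2n^{-1}\hat\Box n$. The last claim follows from

$$\hat\Box n=\frac{\hat\Box\bar u}{2n}-\frac{\hat\partial\bar u\cdot\hat\partial\bar u}{4n^3},\qquad\hat\Box\bar u=\overline{N_1+(\partial_yu)^2}.\tag{3.7}$$

∎

**Lemma 2.** *At $t=0$ we have $\|\partial Z^{\le5}W\|_{L^2}+\|\rho\,\partial^2Z^{\le4}W\|_{L^2}\lesssim\epsilon$.*

*Proof.* Let $\|F\|_*=\sum_{k\le5}\|\langle z\rangle^{k-1}\hat\partial^kF\|_{L^2(\tau=0)}$. Sobolev's inequality on dyadic annuli, with two derivatives in $z$ and one in $y$, gives

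$$\langle z\rangle^k|\hat\partial^kF|\lesssim\|F\|_*\qquad(k\le2).$$

Products and smooth compositions can therefore be estimated in $\|\cdot\|_*$ by putting every factor but the highest in $L^\infty$.

Use (1.1) to eliminate time derivatives, by induction on their number. Then (1.2) gives $\|F\|_*+\|\langle z\rangle\hat\partial F\|_*\lesssim\epsilon$ for $F=W$, and hence for $F=n-1$.

The same bound holds for $F=K-1$, by (3.1). Indeed, replacing $F$ by $F(\lambda\,\cdot)$ with $\lambda\le1$ multiplies $\|\langle z\rangle^k\hat\partial^{k+1}F\|_{L^2}$ and $\||z|^{-1}F\|_{L^2}$ by at most $\lambda^{-1/2}$, which is integrable.

Now (3.3) reads $\partial=(I+B)\hat\partial$ with $\|B\|_*\lesssim\epsilon$. The Leibniz rule gives $\sum_{k\le5}\|\rho^k\partial^{k+1}W\|_{L^2}\lesssim\epsilon$, which implies the lemma. ∎

## 4. The a priori estimate

Fix a smooth, concave, nondecreasing function $\beta$ with $\beta(\xi)=1+\xi$ for $\xi\le1$ and $\beta(\xi)=4$ for $\xi\ge4$. We work on

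$$\mathcal D=\mathcal D_\sigma=\{0\le t\le\sigma\beta(r^2/\sigma^2)^{1/2}\}=\sigma\mathcal D_1 .$$

Let $\mathcal H_s=\{t=\sqrt{s^2+r^2}\}$. Since $\beta-\xi\beta'\ge1$ and $\beta-\xi$ is nonincreasing, the following hold.

* The sets $\mathcal D_\sigma$ are star-shaped and increase with $\sigma$. Their tops have slope at most $\sqrt3/2$.
* A nonempty time slice of $\mathcal D$ is $\mathbb R^3$ or the exterior of a ball, and it contains $\{r\ge t\}$.
* If $(t,x)\in\mathcal D\cap\mathcal H_s$, then $\mathcal D$ contains the part of $\mathcal H_s$ over $\{|x'|\le\max(r,s)\}$.

All norms below are restricted to $\mathcal D\times\mathbb S^1$. On time slices and hyperboloids the measure is $dx\,dy$. Define

$$\|F\|_{\rm g}=\|t^{-1/8}q^{-3/4}F\|_{L^2_tL^2},$$

$$E(f)=\|\partial f\|_{L^\infty_tL^2}+\|Gf\|_{\rm g}+\sup_{s>0}\big\|\tfrac st|\partial f|+|\partial_yf|\big\|_{L^2(\mathcal H_s)},$$

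$$\mathcal E(\sigma)=E(Z^{\le5}W)+\|\rho\,\Box_5Z^{\le4}W\|_{L^\infty_tL^2}.$$

Since $t^{1/8}\rho^{-1}q^{1/4}\le(1+t)^{-5/8}$, Cauchy–Schwarz in $t$ gives

$$\|\rho^{-1}q^{-1/2}F\|_{L^1_tL^2}\lesssim\|F\|_{\rm g}.\tag{4.1}$$

**Proposition.** *There are $C_0,\delta_0>0$, independent of $\sigma$, with the following property. If $\mathcal D_\sigma\subset\mathcal V$ and $\max(\epsilon,\mathcal E(\sigma))\le\delta\le\delta_0$, then $\mathcal E(\sigma)\le C_0(\epsilon+\delta^2)$.*

We assume its hypotheses for the rest of this section. Put

$$e_k[f]=|\partial Z^{\le k}f|_y,\qquad g_k[f]=|GZ^{\le k}f|_y .$$

### 4.1. Decay

The next lemma is linear and does not use the equation.

**Lemma 3.** *On $\mathcal D$,*

$$e_3[W]\lesssim\delta\rho^{-1}q^{-1/2},\qquad|Z^{\le3}W|_y\lesssim\delta\rho^{-1/2},\qquad|\partial_y^2Z^{\le2}W|_y+g_2[W]\lesssim\delta\rho^{-3/2}.$$

*Proof.* We apply Sobolev inequalities in $x$ to $L^2_y$-valued functions. We first bound $e_3[W]$ and $\partial_y^2Z^{\le2}W$. For $\rho\le4$, use $H^2\subset L^\infty$ on a unit ball in the time slice. Assume now that $\rho>4$.

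*Inside the cone.* Let $(t,x)\in\mathcal H_s$. Choose a ball of radius $t/4$ that contains $x$ and lies in $\{|x'|\le\max(r,s)\}$. Over this ball, time on $\mathcal H_s$ is comparable to $t$. The derivatives along $\mathcal H_s$ are the boosts divided by time. The rescaled Sobolev inequality therefore gives

$$t^{3/2}|F(t,x)|_y\lesssim\|\Omega^{\le2}F\|_{L^2(\text{ball})}.$$

This bounds $\partial_y^2Z^{\le2}W$ for $r<t$. It also gives $e_3[W]\lesssim\delta t^{-1/2}s^{-1}$, which is the claim for $r\le t-1$.

*Near and outside the cone.* For any $\ell>0$,

$$r\ell^{1/2}|F(t,x)|_y\lesssim\big\||\Omega^{\le2}F|+\ell|\partial_r\Omega^{\le1}F|\big\|_{L^2(r\le|x'|\le r+\ell)}.\tag{4.2}$$

This follows from $H^{3/2}(\mathbb S^2)\subset L^\infty$ and the inequality $|\partial_r\|F\|_{H^{3/2}}^2|\le2\|\partial_rF\|_{H^1}\|F\|_{H^2}$ on $\mathbb S^2$. Taking $\ell=1$ bounds $e_3[W]$ for $|t-r|\le1$.

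In $\{r\ge t\}$, put $m=(r^2-t^2)/r$, so that $r-t\le m\le r$. For the radial boost $L=t\partial_r+r\partial_t$ we have $r^2\partial_t^2-t^2\partial_r^2=rL\partial_t-tL\partial_r$ and $r\partial_t=L-t\partial_r$. Angular derivatives are bounded by $r^{-1}|\Omega\,\cdot|$. Hence

$$r\Box_5f=mf_{rr}+rf_{yy}+O(|\partial Z^{\le1}f|),\qquad m|\partial_r\partial_\mu f|\lesssim m|f_{rr}|+|\partial Z^{\le1}f| .$$

Since $m=0$ at $r=t$, integration by parts for compactly supported $f$ gives

$$\iint mr^3f_{rr}f_{yy}\,dr\,dy=\iint\big(mr^3f_{ry}^2-\partial_r(mr^3)f_rf_{yy}\big)\,dr\,dy,$$

where $|\partial_r(mr^3)|\le4r^3$. Expand $\|mf_{rr}+rf_{yy}\|_{L^2}^2$ and absorb the last term by Cauchy–Schwarz. We obtain

$$\|q\,\partial_r\partial f\|_{L^2(r\ge t)}+\|\rho f_{yy}\|_{L^2(r\ge t)}\lesssim\|\partial Z^{\le1}f\|_{L^2}+\|\rho\Box_5f\|_{L^2}.$$

For $f=Z^{\le4}W$ the right side is $O(\delta)$. Apply (4.2) to $\partial Z^{\le3}W$ with $\ell=q$, and to $\partial_y^2Z^{\le2}W$ with $\ell=1$. This proves both bounds for $r\ge t$.

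*The remaining bounds.* Integrating the bound for $e_3[W]$ from $r=\infty$ gives the bound for $Z^{\le3}W$. The bound for $g_2[W]$ follows from (2.1) and Poincaré's inequality in $y$. ∎

### 4.2. The change of coordinates obeys the same bounds

Define

$$e_k=e_k[W]+e_k[\Lambda]+\rho|Z^{\le k}\kappa|,\qquad g_k=g_k[W]+g_k[\Lambda].$$

Note that $g_k\lesssim e_k$.

**Lemma 4.** *We have $|\Lambda-1|\lesssim\delta$ and*

$$e_3\lesssim\delta\rho^{-1}q^{-1/2},\qquad g_2\lesssim\delta\rho^{-3/2},\qquad\|e_5\|_{L^\infty_tL^2}+\|g_5\|_{\rm g}\lesssim\delta.\tag{4.3}$$

*Proof.* The first bound follows from (3.2). The contributions of $W$ satisfy (4.3) by Lemma 3 and the definition of $\mathcal E$.

The operator

$$MF(X)=\int_0^1\lambda F(\lambda X)\,d\lambda$$

preserves each of the four bounds in (4.3). Indeed, $\rho(\lambda X)\ge\lambda\rho(X)$ and $\lambda q(X)\le q(\lambda X)\le q(X)$. So the integrand costs a factor $\lambda^{-1/2}$ in the first three bounds and $\lambda^{-7/8}$ in the last.

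For $k\le5$ the chain rule gives $e_k[n^{-1}]\lesssim e_k[W]$ and $g_k[n^{-1}]\lesssim g_k[W]$. To see this, note that factors $Z^J\bar u$ with $|J|\le3$ are bounded. A factor with $|J|\ge4$ is $O(\rho g_k[W])$, and in that case the factor carrying $\partial$ or $G$ is $O(e_1[W])=O(\rho^{-1})$.

The fields $\Omega$ commute with dilations, while $\partial_\mu$ and $\mathcal T$ each produce a factor $\lambda$. Also, $q/\rho$ is nonincreasing along rays. So (3.2) yields

$$e_k[\Lambda]\lesssim Me_k[W],\qquad g_k[\Lambda]\lesssim Mg_k[W].$$

This settles $\Lambda$. In particular $\sup_y\rho|\partial Z^{\le2}\Psi|\lesssim\delta$, so Lemma 1 applies on $\mathcal D$.

Apply $k\le5$ fields to the expression for $(S+3)\kappa$ in Lemma 1. Put the highest factor in $L^2_y$ and the others, which have order at most two, in $L^\infty_y$. The result is $O(\rho^{-1}e_k[\Psi])$. Since

$$\kappa(X)=\int_0^1\lambda^2\,[(S+3)\kappa](\lambda X)\,d\lambda,$$

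we get $\rho|Z^{\le k}\kappa|\lesssim Me_k[\Psi]$. ∎

It follows that $|d\Phi-I|\lesssim\delta$. Thus $\Phi$ maps each 1-Lipschitz graph over $\mathbb R^3$ lying in $\mathcal D$ to a graph over $\mathbb R^3$, with $dz\approx dx$. A slope at most $\sqrt3/2$ becomes a slope at most $9/10$. In particular, $\Phi(\mathcal D)$ is the region under a uniformly spacelike graph, and so it is a past set.

By (3.3) we have $\Omega=\hat\Omega-(\Omega h)\hat S$. Together with $\hat S=n\Lambda S$ and (2.1), this gives

$$\hat\rho\approx\rho,\qquad\hat q\approx q,\qquad|\hat\partial f|\approx|\partial f|,\qquad|\hat Gf|\approx|Gf|.\tag{4.4}$$

### 4.3. The energy inequality

**Lemma 5.** *If $f$ is smooth and vanishes for large $r$, then*

$$E(f)\lesssim\|\partial f(0)\|_{L^2}+\|\mathcal Pf\|_{L^1_tL^2}.$$

*Proof.* We work in physical coordinates. Multiply $Pf$ by $f_\tau$ and integrate under any 1-Lipschitz graph $\tau=\phi(z)$ in $\Phi(\mathcal D)$. Apart from $f_\tau Pf$, the only bulk terms are $\frac12u_\tau f_y^2-u_yf_yf_\tau$. By (4.1), (4.3) and (4.4),

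$$\int_{\tau=\phi}\Big(|\nabla_zf+f_\tau\nabla\phi|^2+(1-|\nabla\phi|^2)f_\tau^2+f_y^2\Big)dz\,dy\lesssim A,\tag{4.5}$$

where

$$A=\|\partial f(0)\|_{L^2}^2+\big(\|\mathcal Pf\|_{L^1_tL^2}+\delta E(f)\big)E(f).$$

We use three kinds of graphs. Where one of them leaves the domain, we continue it along the top or the bottom.

*Time slices.* Their images are uniformly spacelike, so $\|\partial f\|_{L^\infty_tL^2}^2\lesssim A$.

*Hyperboloids.* By (3.3), the image of $\mathcal H_s$ has conormal $\zeta=(1-Sh)X+(X\cdot X)\partial h$. We have $|\zeta_0|\approx t$, and (3.6) gives $\zeta\cdot\zeta=-(1+c)s^2$. Hence $1-|\nabla\phi|^2\approx s^2/t^2$, and (4.5) controls the last term of $E(f)$.

*Cones $\tau-|z|=p$.* Here the integrand in (4.5) is $|\hat{\mathcal T}f|^2+f_y^2$. Integrate in $p$ against $(1+|p|)^{-3/2}$. This controls these two components in $\|\hat Gf\|_{\rm g}^2$ for $t\ge1$. The region $t\le1$ is controlled by the time slices. So is the component $(q/\rho)|\partial f|$, because $q^{1/2}\rho^{-2}\le(1+t)^{-3/2}$.

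Altogether $E(f)^2\lesssim A$, and we absorb $\delta E(f)^2$. ∎

### 4.4. A small gain

Lemma 3 and (3.2) bound the coefficient in (3.5) by $\delta^2\rho^{-1}$, which just fails to be integrable. Any small gain will do. This is the only place where $\alpha>0$ is used.

**Lemma 6.** *Let $\gamma=\min(\frac\alpha2,\frac13)$ and $\eta=\gamma/17$. Then*

$$\theta:=|Z^{\le3}(\Lambda-1)|\lesssim\delta\min\big(\rho^{-1/2},(1+t)^{-1/2-\eta}\big).$$

*Proof.* By (3.7), $|\hat\Box\bar u|\lesssim\delta^2\rho^{-2}q^{-1}$. Extend this source by zero outside the past set $\Phi(\mathcal D)$. Its norm in $L^{6/5}_z\subset\dot H^{-1}$ is $O(\delta^2(1+\tau)^{-1/3})$.

For the initial velocity, use $|\sin(\tau|\xi|)|/|\xi|\le\tau^{1-\gamma}|\xi|^{-\gamma}$ and the classical inequality $\|f\|_{\dot H^{-\gamma}}\lesssim\||z|^\gamma f\|_{L^2}$ on $\mathbb R^3$ [13]. Duhamel's formula gives $\|\bar u(\tau)\|_{L^2}\lesssim\delta(1+\tau)^{1-\gamma}$ on $\Phi(\mathcal D)$. Hence

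$$\|\bar u\|_{L^2(\mathcal D\cap\{t\le T\})}\lesssim\delta T^{3/2-\gamma}\qquad(T\ge1).\tag{4.6}$$

We interpolate this with Lemma 3. Let $F=Z^I\bar u$ with $|I|\le3$. By (3.2), it suffices to prove the asserted bound for $F$. By Lemma 3, we may assume that $t\ge1$ and $\rho\le t^{1+2\eta}$.

Fix a smooth $\chi$ of integral one, supported in $\{\frac14<\xi^0<\frac12,\ |\xi'|<\frac18\}$. Put

$$\ell=t^{1-2\eta},\qquad F_\ell=\int F(X-\ell\xi)\chi(\xi)\,d\xi .$$

The segments $X-\lambda\ell\xi$, $0\le\lambda\le1$, lie in $\mathcal D$ at times at least $t/2$. Along them $t-r$ decreases at a rate comparable to $\ell$. Integrating $|\partial F|\lesssim\delta\rho^{-1}q^{-1/2}$ gives

$$|F(X)-F_\ell|\lesssim\delta t^{-1}\ell^{1/2}=\delta t^{-1/2-\eta}.$$

In $F_\ell$, integrate $Z^I$ by parts and use (4.6):

$$|F_\ell|\lesssim(\rho/\ell)^3\ell^{-2}\,\delta t^{3/2-\gamma}\le\delta t^{-1/2-\gamma+16\eta}=\delta t^{-1/2-\eta}.$$

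∎

### 4.5. Proof of the Proposition

By Lemma 1,

$$\mathcal PZ^IW=Z^I\mathcal F-[Z^I,\mathcal R]W,\qquad\Box_5Z^IW=Z^I\mathcal F-Z^I\mathcal RW .$$

We claim that

$$|\mathcal PZ^{\le5}W|_y+|\Box_5Z^{\le4}W|_y\lesssim\delta\rho^{-1}q^{-1/2}g_5+\delta\big(\rho^{-3/2}+\theta\rho^{-1/2}\big)e_5.\tag{4.7}$$

Expand by the Leibniz rule and (2.2). Fields that fall on a coefficient produce factors $\Gamma Z^J\Psi$. These satisfy $|\Gamma Z^J\Psi|_y\lesssim\rho g_{|J|}\lesssim\rho e_{|J|}$.

*Terms from (3.4) and $\mathcal F$.* Each of them is bounded in $L^2_y$ by a sum of products

$$\rho^{p-1}g_{j_0}e_{j_1}\cdots e_{j_p},\qquad p\ge1,\quad j_i\le5,\quad j_i+j_k\le6\ \ (i\ne k).\tag{4.8}$$

For the terms from (3.4), write $\kappa Sf=(\rho\kappa)(\rho^{-1}Sf)$ and use $\sup_y|Z^J\tilde u|\lesssim e_{|J|}$. The indices add up to at most six. The index six itself does not occur, since the principal term cancels in the commutator.

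For the terms from $\mathcal F$, the orders add up to at most five. Put a factor of highest order in $L^2_y$. The others have order at most two, and putting them in $L^\infty_y$ raises their indices by one. This again gives (4.8).

In (4.8) at most one index exceeds three, and $\rho e_3\lesssim\delta$. If $j_1,\dots,j_p\le3$, the product is $O(e_3g_5)$. Otherwise $j_0\le2$, and the product is $O(g_2e_5)$. By (4.3), both are bounded by the right side of (4.7).

*Terms from (3.5).* Write such a term, with its coefficient, as $b\,\partial_y^2f$. In $Z^Jb$ with $|J|\le5$, one of the two factors $\Omega\Lambda$ receives at most two fields and is $O(\theta)$. Among the remaining factors, the highest is $O(\rho g_{|J|})$ and the others are bounded. So we must estimate

$$\theta\rho\,g_j\,|\partial_y^2Z^{\le k}W|_y,\qquad j+k\le5,\quad k\le4 .$$

If $j\le2$, use $g_2\lesssim\delta\rho^{-3/2}$. If $j\ge3$, then $k\le2$, and we use Lemma 3. In both cases we obtain $\delta\theta\rho^{-1/2}e_5$. This proves (4.7).

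By Lemma 6, $\rho^{-3/2}+\theta\rho^{-1/2}\lesssim(1+t)^{-1-\eta}$. By (4.1) and (4.3), the right side of (4.7) is therefore $O(\delta^2)$ in $L^1_tL^2$. Lemmas 2 and 5 give

$$E(Z^{\le5}W)\lesssim\epsilon+\delta^2 .$$

The right side of (4.7) is also $O(\delta\rho^{-1}e_5)$, so $\|\rho\Box_5Z^{\le4}W\|_{L^\infty_tL^2}\lesssim\delta^2$. ∎

## 5. Proof of the Theorem

**Continuity argument.** The inclusion $\mathcal D_\sigma\subset\mathcal V$ holds for small $\sigma$. It is an open condition on $\sigma$, because $\mathcal V$ is relatively open and contains all rays of small slope. While it holds, $\mathcal E(\sigma)$ is finite and continuous, as one sees by rescaling to $\mathcal D_1$. By Lemma 2, after enlarging $C_0$, we have $\limsup_{\sigma\to0}\mathcal E(\sigma)\le C_0\epsilon$ and $C_0\ge1$.

Take $\delta=4C_0\epsilon$, with $\epsilon$ so small that $\delta\le\delta_0$ and $\delta^2\le\epsilon$. Let $\sigma_*$ be the supremum of those $\sigma$ for which $\mathcal D_\sigma\subset\mathcal V$ and $\mathcal E(\sigma)\le\delta$. The Proposition gives $\mathcal E(\sigma)\le\delta/2$ for $\sigma<\sigma_*$.

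Suppose that $\sigma_*<\infty$. By Lemma 4, $\Lambda$ is bounded in $C^4$ below the top of $\mathcal D_{\sigma_*}$. So $\Phi$ extends to that top and maps it to a uniformly spacelike $C^2$ graph. Below this graph, $W$ is smooth and is $O(\delta)$ in $C^2$.

Since the graph is $C^2$, each of its points is touched from below by a smooth, uniformly spacelike graph $\tau=\phi(z)>0$, with $\phi$ constant outside a compact set. The continuation criterion in the time $\tau/\phi(z)$ extends the solution beyond that point. Hence $\Phi(\mathcal D_{\sigma_*})\subset\mathcal U$. This set is star-shaped, so $\mathcal D_{\sigma_*}\subset\mathcal V$. Openness and continuity now contradict the definition of $\sigma_*$. Thus $\sigma_*=\infty$, and the solution is global.

**Decay.** By Lemma 4, the coefficients of $\hat\partial_\mu$ in (3.3) are bounded together with their derivatives up to order two. They do not depend on $y$. So Lemma 3, (4.4) and Poincaré's inequality give (1.3), as well as $\|W\|_{C^2}\lesssim\epsilon$.

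**General data.** By cutting off and mollifying, approximate the data in the norm (1.2) by smooth compactly supported data. The corresponding global solutions satisfy the preceding bounds uniformly. By local well-posedness, they converge in $H^6\times H^5$ to the maximal solution $W$ on each compact subinterval of its lifespan. Therefore $W$ satisfies (1.3) and $\|W\|_{C^2}\lesssim\epsilon$, and the continuation criterion shows that it is global. Uniqueness and continuous dependence follow from the local theory. ∎
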